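\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{algor}[thm]{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\modp}{\mathbf{Mod}_p\mathbf{P}}
\newcommand{\parp}{\oplus\mathbf{P}}
\newcommand{\sharpp}{\#\mathbf{P}}
\newcommand{\disc}{\operatorname{Disc}}
\newcommand{\tr}{\operatorname{Tr}}

\title[Hardness of Sparse Factoring Over $\Q_p$]{Factoring Univariate Sparse
Polynomials Over $p$-adic Fields is Hard for a Fixed Number of Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that sparse polynomials over $\Q_p$ remain computationally hard when
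the prime, the number of terms, and the size of the coefficients are all
fixed. First, for each prime $p$ there is a $t$ for which testing
irreducibility over $\Q_p$ of integer polynomials with at most $t$ terms is
$\modp$-hard, and thus hard for the whole polynomial hierarchy under randomized
reductions. The same is true of detecting roots in extensions of degree prime
to $p$. For $p=2$, thirteen terms suffice. Second, we separate trinomials from
tetranomials: the parity of the number of irreducible factors over $\Q_2$, which
Swan's Theorem gives in polynomial time for monic trinomials of odd
discriminant, is $\parp$-hard for such tetranomials. Both results rest on the
$\modp$-completeness of evaluating lagged Fibonacci sequences mod $p$. All our
reductions are deterministic and unconditional.
\end{abstract}

\maketitle

\section{Introduction}
A polynomial $f\in\Z[x]$ of degree $d$, with coefficients of absolute value at
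most $H$, can be factored over $\Q_p$, for fixed $p$, in time polynomial in $d$
and $\log H$ \cite{Chi,CG}. If $f$ is a {\em $t$-nomial}, meaning that it has
$t$ monomial terms, then writing it down takes only $O(t\log(dH))$ bits. One
would therefore like algorithms that run in time $\log^{O(1)}(dH)$ once $t$ and
$p$ are fixed.

Rojas and Zhu \cite{RZ} gave such an algorithm for finding the roots in $\Q_p$
of a trinomial. They also showed that two roots of a tetranomial can share
$\Omega(d\log H)$ digits, and called this contrast a complexity chasm. Close
roots obstruct algorithms that write out digits, but they do not show that any
yes-or-no question is hard. The known hardness results for univariate sparse
polynomials over $\Q_p$, on the other hand, let both $t$ and $p$ grow with the
input \cite{AIRR}. So does bounding the number of terms make polynomials over a
fixed $\Q_p$ tractable? We show that for factoring it does not, unless the
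polynomial hierarchy collapses.

Recall that a language is in $\modp$ if there is a $\sharpp$ function $N$ such
that the language consists of the inputs with $N\not\equiv0$ mod $p$. One writes
$\parp$ when $p=2$. All integers are written in binary, and hardness refers to
deterministic polynomial-time many-one reductions unless stated otherwise. Let
$\ell:=7$ if $p=2$ and $\ell:=2$ otherwise, and let $K_p$ be the infinite
unramified extension of $\Q_p$ generated by the roots of unity of $\ell$-power
order.

\begin{thm}\label{thm:main}
Fix any prime $p$ and let $t_p:=(p+2)(3p+1)/2$. For monic $f\in\Z[x]$ with at
most $t_p$ terms and coefficients of absolute value at most $(6p)^p$, each of
the following problems is $\modp$-hard:
\begin{enumerate}
\item Decide whether $f$ is irreducible over $\Q_p$.
\item Decide whether $f$ has a root in a finite extension of $\Q_p$ of degree
prime to $p$.
\item Decide whether $f$ has a root in the fixed field $K_p$.
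\end{enumerate}
For $p=2$ this holds with $13$ terms and coefficients in $\{\pm1,2,\pm4\}$.
\end{thm}

\noindent
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, by means of
Algorithm \ref{algor:main}.

\begin{rem}
Every language in the polynomial hierarchy $\mathbf{PH}$ reduces to $\modp$ in
randomized polynomial time \cite{Toda,TO}. So a randomized polynomial-time
algorithm for any of these problems would give
$\mathbf{NP}\subseteq\mathbf{PH}=\mathbf{BPP}$. Moreover, unless $\mathbf{PH}$
collapses, none of them lies in $\mathbf{PH}$ at all. In particular, neither
reducibility nor irreducibility then has short, efficiently checkable
certificates. $\diamond$
\end{rem}

\begin{rem}
The hardness does not come from close roots: distinct roots of our polynomials
are at $p$-adic distance $1$ or $1/p$. We also stress what is not proved here.
We do not determine the complexity of counting the roots of a tetranomial in
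$\Q_p$ itself. Our theorems concern factors of large degree and roots in
extensions. $\diamond$
\end{rem}

\subsection{A Hardness Chasm at Four Terms}
A square-free real polynomial of degree $d$ with $n$ real roots has $(d+n)/2$
irreducible factors over $\R$, and the sign of its discriminant gives the
parity of this number. Over $\Q_2$, an odd discriminant gives the same
information through its residue mod $8$. For this invariant we locate the
threshold exactly, and it is the one found in \cite{RZ} for root separation.

\begin{thm}\label{thm:tetra}
Fix any prime $p$.
\begin{enumerate}
\item The discriminant of a monic trinomial in $\Z[x]$ can be computed mod
$p^{p+1}$ in polynomial time. Deciding whether the discriminant of a tetranomial
\[ x^d-x^{pb}-x^{pa}+1 \]
has a given residue mod $p^{p+1}$ is $\modp$-hard.
\item For monic $f\in\Z[x]$ of odd discriminant, deciding whether $f$ has an odd
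number of irreducible factors over $\Q_2$ (equivalently, over $\F_2$) is in
$\mathbf{P}$ for trinomials and is $\parp$-hard for tetranomials.
\end{enumerate}
\end{thm}

\noindent
The proof is in Section \ref{sec:tetra}. The assertions on trinomials are due
to Swan \cite{Swan} and are included for contrast.

\subsection{Where Does the Hardness Come From?}
For integers $0<a<b$, define the {\em lagged Fibonacci numbers}
$F_M=F_M(a,b)$ by
\[ A(x):=1-x^a-x^b, \qquad \frac{1}{A(x)}=\sum_{M\geq0}F_Mx^M. \]
Thus $F_M=F_{M-a}+F_{M-b}$ for $M\geq b$. Repeated squaring mod $A$ gives $F_M$
mod $p$ in time polynomial in $b$ and $\log M$. Replacing $b$ by $\log b$ here
is another matter.

\begin{thm}\label{thm:fib}
For any fixed prime $p$, deciding from $(a,b,M)$ whether
$F_M(a,b)\not\equiv0$ mod $p$ is $\modp$-complete.
\end{thm}

\noindent
We prove this in Section \ref{sec:fib}. Theorem \ref{thm:tetra} then follows by
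expressing $F_M$ through a discriminant, and Theorem \ref{thm:main} by
expressing it as a trace in a finite field of exponentially large degree. In
positive characteristic, $F_M$ also controls ordinary solvability over a fixed
local field, if a few more variables are allowed.

\begin{thm}\label{thm:charp}
For any fixed prime $p$, it is $\modp$-hard to decide whether a polynomial in
$\F_p[\theta,x_1,\ldots,x_p]$ with at most $3p+4$ terms has a root
$(x_1,\ldots,x_p)$ with coordinates in $\F_p((\theta))$. For $p=2$ this holds
for plane conics.
\end{thm}

\noindent
The short proof is in the Appendix.

\subsection{Earlier Work on Sparse Hardness}
Hardness results for sparse univariate polynomials begin with Plaisted
\cite{Pla}. Later results treat square-freeness \cite{KS}, bivariate
irreducibility over finite fields \cite{KK}, roots in $\Q_p$ \cite{AIRR}, roots
in $\F_p$ \cite{BCR}, and irreducibility over $\Z$ \cite{CGHN}. These concern
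polynomials whose number of terms is unrestricted. On the positive side,
Lenstra \cite{Len} finds the low-degree factors of a sparse polynomial over a
number field in polynomial time, and \cite{RZ2} speeds up the trinomial
algorithm of \cite{RZ}.

Several of our tools are classical. Testing digits with binomial coefficients
mod a prime is the masking technique of Jones and Matiyasevich \cite{JM}.
Packing an $\mathbf{NP}$-complete problem into three integers goes back to
Manders and Adleman \cite{MA}. Hales and Newhart \cite{HN} applied Swan's
method to binary tetranomials, and our discriminant calculation is of the same
kind. The new point there is the hardness. The factorization argument in
Section \ref{sec:main} is an instance of Ore's method of residual polynomials
\cite{Ore}, although we prove what we need directly. Finally, the Appendix uses
a special case of Schmid's residue formula (see \cite[Ch.\ XIV]{Ser}), which we
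also prove.

\section{Background}
We write $\overline{\Z}_p$ for the ring of integers of an algebraic closure of
$\Q_p$. Congruences between algebraic numbers are taken in this ring. Sums and
products over the roots of a polynomial count multiplicities.

\subsection{Subset Sums and Binomial Coefficients}
A {\em subset sum instance} consists of integers $w_1,\ldots,w_n\geq0$ and
$T\geq1$. Its {\em count} is
\[ N:=\#\Bigl\{\varepsilon\in\{0,1\}^n \;:\;
\textstyle\sum_s\varepsilon_sw_s=T\Bigr\}. \]

\begin{lem}\label{lem:ss}
For any fixed prime $p$, deciding whether $N\not\equiv0$ mod $p$ and deciding
whether $N\equiv0$ mod $p$ are both $\modp$-hard.
\end{lem}

\noindent
This is standard, and we recall the proof in the Appendix.

Lucas' Theorem states that $\binom{u}{v}\equiv\prod_e\binom{u_e}{v_e}$ mod $p$,
where $u_e$ and $v_e$ are the base-$p$ digits of $u$ and $v$. We also need the
following form.

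\begin{lem}\label{lem:lucas}
Let $P>1$ be a power of $p$, and let $i,j\geq0$ have base-$P$ digits $i_e$ and
$j_e$. Then
\[ \binom{i+j}{i}\equiv\prod_e\binom{i_e+j_e}{i_e}\pmod p. \]
Also, $\binom{\delta+P-1}{\delta}\equiv0$ mod $p$ for $0<\delta<P$.
\end{lem}

\begin{proof}
Suppose first that $P=p$. If $i_e+j_e<p$ for all $e$ then the congruence is
Lucas' Theorem. Otherwise both sides vanish by Kummer's Theorem, which says that
$p\mid\binom{u+v}{u}$ exactly when adding $u$ and $v$ in base $p$ produces a
carry. Grouping digits gives the congruence for general $P$. For the last
assertion, note that adding $\delta$ to $P-1$ produces a carry.
\end{proof}

\subsection{Discriminants}
If $f$ is monic of degree $d$ then
\[ \disc(f)=(-1)^{d(d-1)/2}\prod_{f(\xi)=0}f'(\xi). \]

\begin{thm}[Stickelberger, Swan; see \cite{Swan}]\label{thm:swan}
\mbox{}
\begin{enumerate}
\item Suppose $f\in\Z[x]$ is monic of degree $d$ with odd discriminant. Then
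$f$ has the same number $\rho$ of irreducible factors over $\Q_2$ and over
$\F_2$, and $\rho\equiv d$ mod $2$ if and only if $\disc(f)\equiv1$ mod $8$.
\item Let $0<k<d$, $e:=\gcd(d,k)$, $d':=d/e$, and $k':=k/e$. Then the
discriminant of $x^d+ux^k+v$ is
\[ (-1)^{d(d-1)/2}v^{k-1}\left(d^{d'}v^{d'-k'}
-(-1)^{d'}(d-k)^{d'-k'}k^{k'}u^{d'}\right)^{e}. \]
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:disc}
Let $f=x^d+C(x)$, where $C\in\Z[x]$, $\deg C<d$, and $C(0)\neq0$. Put
$g:=dC-xC'$. Then
\[ \disc(f)=(-1)^{d(d-1)/2}d^d\,C(0)^{d-1}
\prod_{g(\alpha)=0}\left(1+\alpha^{-d}C(\alpha)\right). \]
\end{lem}

\begin{proof}
Since $g=df-xf'$, every root $\xi$ of $f$ satisfies $\xi f'(\xi)=-g(\xi)$. As
$\prod_\xi\xi=(-1)^dC(0)$, we get
$\prod_\xi f'(\xi)=C(0)^{-1}\prod_\xi g(\xi)$. Now substitute
$g(\xi)=dC(0)\prod_\alpha(1-\xi/\alpha)$ and use
$\prod_\xi(1-\xi/\alpha)=\alpha^{-d}f(\alpha)$.
\end{proof}

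\subsection{Large Finite Fields with Explicit Traces}\label{sub:fields}
We use two standard facts.

\begin{thm}[{\cite[Thm.\ 3.35 and Cor.\ 3.79]{LN}}]\label{thm:ff}
\mbox{}
\begin{enumerate}
\item Let $\Phi_0$ be the minimal polynomial over $\F_p$ of a generator of
$\F^*_{p^r}$. Suppose that every prime factor of $m$ divides $p^r-1$, and that
$4\mid p^r-1$ if $4\mid m$. Then $\Phi_0(x^m)$ is irreducible over $\F_p$.
\item Let $E$ be a finite field of characteristic $p$ and $c\in E$. Then
$z^p-z-c$ has $p$ roots in $E$ if $\tr_{E/\F_p}(c)=0$, and is irreducible over
$E$ otherwise.
\end{enumerate}
\end{thm}

For $p=2$ set $r:=3$ and $\Phi_0(y):=y^3+y^2+1$. For odd $p$ set $r:=2$, and let
$\Phi_0\in\Z[y]$ be the monic lift, with coefficients in $\{0,\ldots,p-1\}$, of
the minimal polynomial of a generator of $\F^*_{p^2}$. Note that $K_p$ is the
union of the unramified extensions of $\Q_p$ of degrees $r\ell^k$, $k\geq0$,
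and that all these degrees are prime to $p$.

\begin{lem}\label{lem:trace}
Let $m$ be a power of $\ell$. Then $\Phi(x):=\Phi_0(x^m)$ is irreducible mod
$p$. If $\zeta\in\overline{\F}_p$ is a root of $\Phi$ and $0<j<2m$, then
$\tr_{\F_p(\zeta)/\F_p}(\zeta^j)$ is nonzero exactly when $j=m$.
\end{lem}

\begin{proof}
Irreducibility is Theorem \ref{thm:ff}(1). Put $\eta:=\zeta^m$, a generator of
$\F^*_{p^r}$. Then $1,\zeta,\ldots,\zeta^{m-1}$ is a basis of $\F_p(\zeta)$ over
$\F_{p^r}$. If $m\nmid j$ then multiplication by $\zeta^j$ has zero diagonal in
this basis, so the trace of $\zeta^j$ vanishes.

The trace of $\zeta^m$ is $m\tr_{\F_{p^r}/\F_p}(\eta)$, and $p\nmid m$. For
$p=2$ the trace of $\eta$ is $1$. For odd $p$, a vanishing trace would give
$\eta^p=-\eta$ and so $\eta^{2(p-1)}=1$. This is impossible since $\eta$ has
order $p^2-1$.
\end{proof}

\section{Proving Theorem \ref{thm:fib}}\label{sec:fib}
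Expanding $1/A=\sum_k(x^a+x^b)^k$ gives
\begin{equation}\label{eq:F}
F_M(a,b)=\sum_{\substack{i,j\geq0\\ ai+bj=M}}\binom{i+j}{i}.
\end{equation}
By Lemma \ref{lem:lucas}, the least nonnegative residue mod $p$ of each summand
is computable in polynomial time. The sum of these residues is a $\sharpp$
function, so our problem is in $\modp$. Hardness follows from Lemma
\ref{lem:ss} and the next result.

\begin{prop}\label{prop:encode}
From a subset sum instance with count $N$ one can compute, in polynomial time,
positive integers $a<b$ and $M$ such that
\[ F_M(a,b)\equiv N\pmod p \quad\text{and}\quad
(a,b,M)\equiv(0,1,0)\pmod{p^3}. \]
\end{prop}

The sum \eqref{eq:F} runs over the lattice points of a line segment. We will
choose the segment so that the upper digits of $(i,j)$ select a subset and the
lower digits test its weight.

\begin{proof}
Let $P$ be the least power of $p$ with $P\geq p^3$ and $P>1+T+\sum_sw_s$. Define
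\begin{align*}
R&:=\sum_{s=1}^nP^s, & c&:=1+\sum_{s=1}^nw_sP^{n+1-s}, & W&:=P^{2n+3},\\
U&:=(P-T)P^{n+1}, & V&:=(P-1)P^{n+1},
\end{align*}
and set
\[ a:=W,\qquad b:=W+c,\qquad M:=aU+b(RW+V). \]
These integers have $O(n\log P)$ bits, and $(a,b,M)\equiv(0,1,0)$ mod $P$.
Since $R,c<P^{n+1}$ and $U,V<P^{n+2}$, we have $Rc+U<W$ and $V<W$.

\smallskip\noindent
{\bf The lattice points.} Since $a$ is a power of $p$ and $b\equiv1$ mod $p$, we
have $\gcd(a,b)=1$. So the integer solutions of $ai+bj=M$ are
\[ i=U+kb=kW+(kc+U),\qquad j=RW+V-ka=(R-k)W+V, \]
with $k\in\Z$. As $0\leq U<b$ and $0\leq V<W$, both are nonnegative exactly when
$0\leq k\leq R$. For such $k$ the right-hand expressions are the base-$W$
expansions of $i$ and $j$. Lemma \ref{lem:lucas}, in base $W$, then gives
\begin{equation}\label{eq:two}
F_M\equiv\sum_{k=0}^R\binom{R}{k}\binom{(kc+U)+V}{kc+U}\pmod p.
\end{equation}

\smallskip\noindent
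{\bf The first factor selects a subset.} All base-$p$ digits of $R$ are $0$ or
$1$. By Lucas' Theorem, $\binom Rk\equiv1$ if $k=\sum_s\varepsilon_sP^s$ for
some $\varepsilon\in\{0,1\}^n$, and $\binom Rk\equiv0$ otherwise.

\smallskip\noindent
{\bf The second factor tests its weight.} Let $k=\sum_s\varepsilon_sP^s$ and
multiply out $kc$ as a polynomial in $P$. Each coefficient is at most
$1+\sum_sw_s<P$, so these coefficients are the base-$P$ digits of $kc$. The
coefficient of $P^{n+1}$ is $\sum_s\varepsilon_sw_s$. Hence the digit of $kc+U$
in position $n+1$ is the least nonnegative residue $\delta$ of
$\sum_s\varepsilon_sw_s-T$ mod $P$. By the choice of $P$, we have $\delta=0$
exactly when $\sum_s\varepsilon_sw_s=T$.

The only nonzero base-$P$ digit of $V$ is $P-1$, in position $n+1$. By Lemma
\ref{lem:lucas}, the second factor in \eqref{eq:two} is thus congruent to
$\binom{\delta+P-1}{\delta}$. This is $1$ if $\delta=0$ and is $0$ mod $p$
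otherwise. So each solution $\varepsilon$ contributes $1$ to \eqref{eq:two}, and
all other terms vanish mod $p$.
\end{proof}

\section{Proving Theorem \ref{thm:tetra}}\label{sec:tetra}
For trinomials, the formula in Theorem \ref{thm:swan}(2) can be evaluated mod
$p^{p+1}$ by repeated squaring. Theorem \ref{thm:swan}(1) then gives the parity
of the number of factors.

For tetranomials, take $a,b,M$ from Proposition \ref{prop:encode} and set
\[ d:=M+(p+1)b,\qquad f:=x^d+A(x^p)=x^d-x^{pb}-x^{pa}+1. \]
Then $d\equiv p+1$ mod $p^3$ and $d-pb=M+b$.

\subsection{The Discriminant}
We claim that
\begin{equation}\label{eq:disc}
\disc(f)\equiv(-1)^{d(d-1)/2}d^d\,(1-p^pN)\pmod{p^{p+1}}.
\end{equation}
Apply Lemma \ref{lem:disc} with $C(x)=A(x^p)$. Here $g(x)=h(x^p)$, where
\[ h(y):=dA(y)-pyA'(y)=d-(d-pa)y^a-(d-pb)y^b. \]
Since $h\equiv A$ mod $p$, the leading and constant coefficients of $h$ are
units. So every root $\beta$ of $h$ is a unit of $\overline{\Z}_p$.

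Fix such a $\beta$. As $\alpha$ runs over the $p$th roots of $\beta$, the number
$\alpha^{-d}$ runs over the $p$th roots of $\beta^{-d}$, because $p\nmid d$.
Therefore
\[ \prod_{\alpha^p=\beta}\left(1+\alpha^{-d}A(\beta)\right)
=1-\beta^{-d}(-A(\beta))^p. \]
The equation $h(\beta)=0$, together with $a\equiv0$ and $b\equiv d\equiv1$ mod
$p$, gives
\[ -A(\beta)=\frac pd\left(a\beta^a+b\beta^b\right)\equiv p\beta^b\pmod{p^2}. \]
So the last product is $1-p^p\beta^{-(M+b)}$ mod $p^{p+1}$. Multiplying over
all $\beta$, we get
\begin{equation}\label{eq:sum}
\prod_{g(\alpha)=0}\left(1+\alpha^{-d}C(\alpha)\right)
\equiv1-p^p\sum_{h(\beta)=0}\beta^{-(M+b)}\pmod{p^{p+1}}.
\end{equation}
To evaluate this power sum, note that in $\Z_p[[y]]$ we have
\[ \sum_{e\geq1}\Bigl(\sum_\beta\beta^{-e}\Bigr)y^e=-\frac{yh'(y)}{h(y)}
\equiv-\frac{yA'(y)}{A(y)}\equiv\frac{y^b}{A(y)}\pmod p. \]
Comparing coefficients of $y^{M+b}$ shows that the sum in \eqref{eq:sum} is
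congruent to $F_M$, and thus to $N$, mod $p$. This proves \eqref{eq:disc}.

Since $p\nmid d$, we have $\disc(f)\equiv(-1)^{d(d-1)/2}d^d$ mod $p^{p+1}$ if
and only if $p\mid N$. This residue is computable in polynomial time, so
Assertion (1) follows from Lemma \ref{lem:ss}.

\subsection{The Number of Factors When $p=2$}
Here $d\equiv3$ mod $8$, so $(-1)^{d(d-1)/2}d^d\equiv5$ mod $8$, and
\eqref{eq:disc} becomes $\disc(f)\equiv5+4N$ mod $8$. Thus the discriminant is
odd, and it is $1$ mod $8$ exactly when $N$ is odd. Since $d$ is odd, Theorem
\ref{thm:swan}(1) shows that the number of irreducible factors of $f$ is
congruent to $N$ mod $2$. This proves Assertion (2). \qed

\begin{ex}
For $p=2$, the link between $F_M$ and the number of factors needs only that $a$
is even, $b$ is odd, and $d\equiv3$ mod $8$. Taking $(a,b,M)=(2,3,2)$ gives
$d=11$ and $F_M=1$, which predicts an odd number of factors. Indeed, the
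factorization into irreducibles over $\F_2$ is
\[ x^{11}+x^6+x^4+1=(x+1)(x^4+x+1)(x^6+x^5+x^4+x^2+1). \quad\diamond \]
\end{ex}

\begin{rem}
Our reduction also takes time polynomial in $p$. Since $0\leq N\leq2^n$, the
residues of $N$ modulo the primes $p=O(n)$ determine $N$. So computing the
discriminant of a tetranomial with coefficients $\pm1$, modulo a given integer,
is $\sharpp$-hard under Turing reductions. $\diamond$
\end{rem}

\section{Irreducibility and Roots Over Extensions of $\Q_p$}\label{sec:main}
A discriminant sees only the parity of the number of factors. To reach
irreducibility we must control the whole factorization. We start from the $p$th
power of the irreducible trinomial $\Phi$ of Lemma \ref{lem:trace}, and perturb
it so that each root splits into $p$ roots governed by an Artin--Schreier
equation. The constant term of that equation will be a polynomial with $F_M$
among its coefficients. Although this polynomial can have exponentially many
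terms, it is a quotient of two trinomials mod $p$, and this keeps $f$ sparse.

\begin{algor}\label{algor:main}
{\bf (Encoding a Subset Sum Instance as a Sparse Polynomial)}\\
{\bf Input.} A subset sum instance. (The prime $p$, and $\ell$, $r$, $\Phi_0$ as
in Section \ref{sub:fields}, are fixed.)\\
{\bf Output.} A monic $f\in\Z[x]$ with at most $t_p$ terms that is irreducible
over $\Q_p$ if and only if the count $N$ is nonzero mod $p$.\\
{\bf Description.}\\
1: Compute $a,b,M$ as in Proposition \ref{prop:encode}, and let $A:=1-x^a-x^b$.\\
2: Let $Q$ be the least power of $p$ with $Q>pM$.\\
3: Let $m$ be the least power of $\ell$ with $m>bQ$.\\
4: Let $\Phi:=\Phi_0(x^m)$ and $B:=x^{m-pM}A(x^Q)$.\\
5: Output $f:=\Phi^p-p^{p-1}A^{p-1}\Phi-p^pB$.
\end{algor}

Since $b<m$ and $\deg B<2m$, the polynomial $f$ is monic of degree $prm$.

\begin{lem}\label{lem:residual}
Let $\zeta\in\overline{\F}_p$ be a root of $\Phi$, and put $E:=\F_p(\zeta)$ and
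\[ S(y):=y^p-A(\zeta)^{p-1}y-B(\zeta)\in E[y]. \]
Then $S$ has $p$ distinct roots. They all lie in $E$ if $p\mid N$, and $S$ is
irreducible over $E$ if $p\nmid N$.
\end{lem}

\begin{proof}
The element $\zeta$ has degree $rm>b$ over $\F_p$, so $A(\zeta)\neq0$.
Substituting $y=A(\zeta)z$ and dividing by $A(\zeta)^p$ turns $S$ into
$z^p-z-\gamma$, where $\gamma:=B(\zeta)/A(\zeta)^p$. This polynomial is
separable.

In $\F_p[x]$ we have $A(x^Q)=A^Q$. So $\gamma=\zeta^{m-pM}G(\zeta)$, where
\[ G:=A^{Q-p}=\frac{A(x^Q)}{A(x^p)}\in\F_p[x]. \]
As power series, $G\equiv1/A(x^p)$ mod $x^Q$. Since $pM<Q$, the coefficient of
$x^{pM}$ in $G$ is $F_M\equiv N$.

Now $pM<m$ and $\deg G<bQ<m$. So all exponents of $x^{m-pM}G(x)$ lie strictly
between $0$ and $2m$, and its coefficient of $x^m$ is $N$ mod $p$. Lemma
\ref{lem:trace} gives
\[ \tr_{E/\F_p}(\gamma)=N\cdot\tr_{E/\F_p}(\zeta^m),\qquad
\tr_{E/\F_p}(\zeta^m)\neq0. \]
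We conclude by Theorem \ref{thm:ff}(2).
\end{proof}

\begin{lem}\label{lem:roots}
The roots of $f$ are simple, and any two are at distance $1$ or $1/p$. Each root
generates an unramified extension of $\Q_p$, of degree $rm$ if $p\mid N$ and of
degree $prm$ if $p\nmid N$.
\end{lem}

\begin{proof}
Take $\zeta$, $E$, and $S$ as in Lemma \ref{lem:residual}. By Hensel's Lemma,
$\zeta$ lifts to a unique root $\omega$ of $\Phi$. This root lies in the
unramified extension with residue field $E$, and $u:=\Phi'(\omega)$ is a unit.
Taylor expansion gives
\[ \Phi(\omega+py/u)\equiv py\pmod{p^2} \]
in $\Z_p[\omega][y]$. Since $p^{-p}f=(\Phi/p)^p-A^{p-1}(\Phi/p)-B$, the
polynomial $p^{-p}f(\omega+py/u)$ lies in $\Z_p[\omega][y]$ and reduces mod $p$
to $S(y)$.

Each of the $p$ roots $y_0$ of $S$ is simple. By Hensel's Lemma it lifts to a
root $y$ of $f(\omega+py/u)$ in the unramified extension $L$ of $\Q_p$ with
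residue field $E(y_0)$. This yields a root $\xi:=\omega+py/u$ of $f$. Roots
arising from different $\zeta$ are at distance $1$, and roots arising from the
same $\zeta$ and different $y_0$ are at distance $1/p$. We thus obtain
$prm=\deg f$ distinct roots, which must be all the roots of $f$.

We claim that $\Q_p(\xi)=L$. The residue field of $\Q_p(\xi)$ contains $\zeta$,
so $\omega\in\Q_p(\xi)$ by Hensel's Lemma. Hence $\Q_p(\xi)$ contains
$y=u(\xi-\omega)/p$, and its residue field contains $E(y_0)$. Since
$\Q_p(\xi)\subseteq L$ and $L$ is unramified, the claim follows. So
$[\Q_p(\xi):\Q_p]=rm\,[E(y_0):E]$, and Lemma \ref{lem:residual} finishes the
proof.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:main}:} We show that Algorithm \ref{algor:main}
is a reduction to each of the three problems.

\smallskip\noindent
{\bf Correctness:} Suppose $p\nmid N$. By Lemma \ref{lem:roots}, every root of
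$f$ has degree $prm=\deg f$ over $\Q_p$. So $f$ is irreducible and has no root
in any finite extension of degree prime to $p$. In particular it has no root in
$K_p$.

Suppose instead that $p\mid N$. Then $f$ is a product of $p$ irreducible factors
of degree $rm$, and it splits completely in the unramified extension of degree
$rm$. This degree is prime to $p$, and the extension lies in $K_p$. By Lemma
\ref{lem:ss}, all three problems are $\modp$-hard.

\smallskip\noindent
{\bf Complexity Analysis:} The integers $Q$ and $m$ have $O(\log(bM))$ bits, so
the algorithm runs in polynomial time. The absolute values of the coefficients
of $\Phi$, $A$, and $B$ sum to at most $2p$, $3$, and $3$ respectively. So the
corresponding sum for $f$ is at most
\[ (2p)^p+2\cdot3^{p-1}p^p+3p^p\leq(6p)^p. \]
To count terms, write
\[ f=(\Phi^p-p^{p-1}\Phi)-p^{p-1}(A^{p-1}-1)\Phi-p^pB. \]
For odd $p$ the first summand has degree $2p$ in $x^m$, so it has at most $2p+1$
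terms. The second has at most $3\bigl(\binom{p+1}{2}-1\bigr)$ terms and the
third has $3$. The total is $t_p$. For $p=2$ we have
\begin{align*}
f={}&x^{6m}+2x^{5m}+x^{4m}-1+2(x^a+x^b)(x^{3m}+x^{2m}+1)\\
&-4x^{m-2M}(1-x^{aQ}-x^{bQ}).
\end{align*}
The last three exponents lie strictly between $b$ and $2m$, so these $13$ terms
have distinct exponents. \qed

\appendix
\section{Remaining Proofs}

\subsection{Proof of Lemma \ref{lem:ss}}
The value of a $\sharpp$ function is the number of inputs accepted by a circuit
of NAND gates that can be built in polynomial time. Introduce a $0/1$ unknown
for each input of the circuit. For each gate, with incoming values $x$ and $y$,
introduce two $0/1$ unknowns $z,u$ and the equation $x+y+2z+u=3$. This equation
forces $z$ to be the value of the gate and determines $u$. Add one equation
setting the output equal to $1$. The solutions of this system correspond
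bijectively to the accepted inputs.

Every left-hand side lies between $0$ and $5$. So multiplying the $e$th equation
by $8^e$ and summing gives a single equation with the same $0/1$ solutions. This
is a subset sum instance whose count is the given $\sharpp$ value, which proves
the first assertion.

The second follows because $\modp$ is closed under complement. Indeed, if $N$ is
a $\sharpp$ function then so is $1+(p-1)N^{p-1}$, and the latter is nonzero mod
$p$ exactly when $p\mid N$. \qed

\subsection{Proof of Theorem \ref{thm:charp}}
Let $K:=\F_p((\theta))$ and consider the $\F_p$-linear map
\[ \Psi(x_1,\ldots,x_p):=x_p^p-x_p+\sum_{i=1}^{p-1}\theta^ix_i^p,
\qquad x_1,\ldots,x_p\in K. \]
We claim that its image is the set of Laurent series with constant coefficient
$0$. Every value of $\Psi$ has this property, since $x_p^p$ and $x_p$ have the
same constant coefficient and the other summands involve only exponents prime
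to $p$.

Conversely, the image contains every $h\in\theta\F_p[[\theta]]$, as one sees by
taking $x_p=-(h+h^p+h^{p^2}+\cdots)$ and the other $x_i$ equal to $0$. It
contains $\theta^j$ whenever $p\nmid j$, by taking $x_i=\theta^{(j-i)/p}$ with
$i\equiv j$ mod $p$. It also contains $\theta^{pj}-\theta^j$ for every $j$. By
induction on the power of $p$ dividing $j$, it contains $\theta^j$ for all
$j\neq0$. The claim follows.

Now take $a,b,M$ from Proposition \ref{prop:encode}. The constant coefficient
of $\theta^{-M}/A(\theta)$ is $F_M\equiv N$. So the polynomial
\[ \theta^M(1-\theta^a-\theta^b)\,\Psi(x_1,\ldots,x_p)-1 \]
has a root over $K$ if and only if $p\mid N$. It has at most $3p+4$ terms and
has degree $p$ in $x_1,\ldots,x_p$. We conclude by Lemma \ref{lem:ss}. \qed

\end{document}
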